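\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{observation}{Observation}
\newtheorem{corollary}{Corollary}

\title{From Boundary Guarding to Interior Guarding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how many guards must be added to $k\ge 2$ guards that see the boundary of a simple polygon so that the whole polygon is seen. Addario-Berry, Amini, Sereni, and Thomass\'e (2008) proved that $4k-6$ extra guards suffice, and they proposed $k-2$ as the right bound. We prove that $k-2$ extra guards always suffice. Consequently, a simple polygon whose boundary can be guarded by $k$ points can be guarded entirely by $2k-2$ points, and we show that this is tight for every $k\ge 2$.

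We also consider polygons with $h$ holes. For $k\ge 3$ we show that the worst-case number of extra guards is $\Theta(k+h)$, regardless of the number of vertices.
\end{abstract}

\section{Introduction}

In the {\em art gallery problem} we are given a polygon $P$, and we look for a small set of points of $P$, called guards, that together see all of $P$. By Chv\'atal's theorem, $\lfloor n/3\rfloor$ guards are enough for a simple polygon with $n$ vertices~\cite{Chvatal,ORourke}. In {\em boundary guarding} only the boundary of $P$ has to be seen. Both problems are $\exists\mathbb{R}$-hard~\cite{AAM,Stade}.

The two requirements are different: three guards can see every wall of a hexagon and miss a triangle in its middle~\cite{ORourke,Sunic}. In the language of galleries, guards who protect all the paintings may fail to protect a sculpture. This raises the following question. {\em If $k$ guards see the boundary of a polygon, how many more are needed to see its interior?}

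For simple polygons, Addario-Berry, Amini, Sereni, and Thomass\'e~\cite{AAST} improved an earlier quadratic bound to $4k-6$. They put forward $k-2$ as the optimal value and left its sufficiency open. As far as we know, their bound has not been improved since. In this paper we settle this problem, and we determine the order of growth of the answer for polygons with holes.

\subsection{Our results}

In Section~\ref{sec:lower} we construct, for all $k\ge 3$ and $h\ge 0$, a polygon with $h$ holes that needs exactly $k$ guards for its boundary and at least $2k+h-2$ guards in total. Thus $k+h-2$ extra guards can be necessary even if the original guards are allowed to move.

In Section~\ref{sec:simple} we prove our main result: in a simple polygon, $k-2$ extra guards always suffice, and they can be found in $O(kn)$ time. The proof is short. We fix a root $p$ and cover the polygon by the shortest paths from $p$ to the boundary. The paths that end in view of a guard $g$ are, up to finitely many segments, seen by $g$ and one more point. No extra point is needed if $g$ sees $p$, and we can choose a root that two guards see.

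In Section~\ref{sec:holes} we show that $18k+24h$ extra guards suffice in a polygon with $h$ holes. This bound is optimal only up to a constant factor. It needs a different argument, because cutting the polygon open can destroy the coverage of its boundary. The key lemma is proved in Section~\ref{sec:proof}. None of our results assumes general position.

\subsection{Related work and results}

\subparagraph*{Boundary versus interior}
Laurentini~\cite{Laurentini} compared minimum guard sets for the boundary with those for the whole polygon. \v{S}uni\'c~\cite{Sunic} showed that no extra guard is needed in a simple polygon if $k\le 2$, if there are at most two reflex vertices, or if the polygon is star-shaped. In the last case he covers the polygon by the segments from a center to the boundary; our covering by shortest paths is the geodesic form of that argument.

\subparagraph*{Weakly visible polygons}
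More is known when the polygon is weakly visible from an edge. If all guards lie on that edge and see the boundary, then they see the interior; see, e.g.,~\cite{MDR}. Ashur, Filtser, and Katz~\cite{AFK} obtain a $(2+\varepsilon)$-approximation for vertex guarding such a polygon by guarding its boundary first and then adding guards for the regions that remain unseen.

\subparagraph*{Tools}
We use the classical structure of funnels and hourglasses~\cite{LP84,GHLST}, shortest paths in the universal cover~\cite{HS}, and the decomposition of a polygon with holes into junction triangles and corridors~\cite{KMM}. The device of saving a guard by starting at a boundary point that is covered twice is used by Biniaz et al.~\cite{BMMOPS} in their greedy algorithm for contiguous boundary guarding. We choose our root in the same way.

\subsection{Preliminaries}

Polygons are closed sets, and $\partial P$ denotes the boundary of $P$. The boundary of a polygon with $h$ holes consists of $h+1$ disjoint simple closed polygonal curves; the polygon is {\em simple} if $h=0$. A point $x$ {\em sees} a point $y$ if the segment $xy$ is contained in $P$. The set of points that $x$ sees is denoted by $V(x)$. This set is closed, which has the following consequence.

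\begin{observation}\label{obs:closed}
If a finite set of guards sees every point of $P$ outside finitely many lines, then it sees all of $P$.
\end{observation}

We write $\gamma(P)$ for the minimum number of guards that see $P$, and $\beta(P)$ for the minimum number of guards that see $\partial P$.

\section{Lower Bounds}\label{sec:lower}

We begin with the examples that our upper bounds have to match.

\begin{theorem}\label{thm:lower}
For all $k\ge 3$ and $h\ge 0$ there is a polygon $P$ with $h$ holes such that $\beta(P)=k$ and $\gamma(P)\ge 2k+h-2$.
\end{theorem}

\begin{figure}[htb]
\centering
\begin{tikzpicture}[xscale=1.05,yscale=.8]
\filldraw[fill=gray!12,even odd rule]
(0,-4)--(8,-4)--(8,0)--(6.08,0)--(6.9,.6)--(6,1)--(5.2,.6)--(5.7,.6)--(5.92,0)--(4.08,0)--(4.6,.6)--(4,1)--(.6,.6)--(1.1,.6)--(1.92,0)--(0,0)--cycle
(2.08,0)--(3.92,0)--(3.4,.6)--(2.3,.6)--cycle;
\draw[dotted] (0,-4)--(4.6,.6) (8,-4)--(3.4,.6) (1.1,.6)--(2.3,.6) (3.4,.6)--(4.6,.6) (5.7,.6)--(6.9,.6);
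\foreach \x/\y in {0/-4,8/-4,.6/.6,5.2/.6} \node at (\x,\y) {$\bullet$};
\foreach \x in {2,4,6} \node at (\x,.35) {\scriptsize$\times$};
\node[left] at (0,-4) {$A$};
\node[right] at (8,-4) {$B$};
\end{tikzpicture}
\caption{The polygon $P_0$ for $k=4$ and $h=1$ (not to scale). Disks are guards, and crosses are the points $x_i$.}
\label{fig:lower}
\end{figure}

\begin{proof}
Put $m=k+h-2$, $L=m+1$, and $\varepsilon=1/(20L)$. Start with the square $[0,L]\times[-L,0]$, with guards at $A=(0,-L)$ and $B=(L,-L)$. For $i=1,\dots,m$ attach the trapezoid $T_i$ with vertices
\[
(i-\varepsilon,\,0),\qquad (i+\varepsilon,\,0),\qquad
\Big(i+\frac{i}{4L},\,\frac14\Big),\qquad
\Big(i-\frac{L-i}{4L},\,\frac14\Big).
\]
Its upper right and upper left vertices lie on the rays from $A$ and from $B$ through $(i,0)$, respectively. Hence $A$ sees the right side of $T_i$ and $B$ sees its left side.

Split $1,\dots,m$ into $k-2$ blocks of consecutive indices, one of size $h+1$ and the others of size one. For a block $i,\dots,j$, attach the triangle whose vertices are $(i-\frac13,\frac14)$, the upper right vertex of $T_j$, and $(j,\frac38)$. Place a guard at the first of these vertices. The resulting polygon $P_0$ has $h$ holes; see Figure~\ref{fig:lower}. The $k$ guards stand at convex vertices, and they see $\partial P_0$.

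Let $x_i=(i,\frac18)$. A point that $x_i$ sees through the bottom of $T_i$ has horizontal distance at most $\varepsilon(8L+1)<\frac12$ from $x_i$. A point that it sees in $T_i$ or through the top of $T_i$ has horizontal distance less than $2\cdot\frac14$. Thus the regions $V(x_i)$ are pairwise disjoint and contain neither $A$ nor $B$. They contain no other guard $g$ either, because all points near $g$ at height less than $\frac14$ are outside $P_0$.

It remains to force the positions of the guards. For each guard $g$, let $e_1,e_2$ be the unit vectors from $g$ along its two edges. For a small $\delta>0$, attach the triangle with vertices $g$, $g+\delta e_1$, and $t_g=g+2\delta e_1-\delta e_2$. Call the final polygon $P$. Since $g$ sees its new triangle, the guards see $\partial P$. The region $V(t_g)$ is the triangle with vertices $t_g$, $g$, and $g+\delta e_2$. If $\delta$ is small enough, then the regions $V(x_i)$ do not change, and all the regions $V(x_i)$ and $V(t_g)$ are pairwise disjoint. The points $t_g$ lie on $\partial P$, so $\beta(P)=k$ and $\gamma(P)\ge k+m$.
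\end{proof}

\section{Preliminaries for the Upper Bounds}\label{sec:prelim}

By a {\em domain} we mean a simple polygon, the universal cover of a triangulated polygon with holes, or a union of triangles of such a cover that is connected in the dual graph. In each case the domain is glued from planar triangles whose dual graph is a tree. Segments, visibility, and left and right turns are defined through the projection to the plane. Section~\ref{sec:simple} needs only simple polygons.

We use the following standard facts about a domain $D$; see~\cite{LP84,GHLST,PSR}, and~\cite{HS} for shortest paths and funnels in covers.

\subparagraph*{Geodesics}
Any two points $p,q$ are joined by a unique shortest path, the {\em geodesic} $\pi(p,q)$, and every locally shortest path is a geodesic. In particular, the intersection of two geodesics is connected. A geodesic is polygonal and bends only at vertices of $D$. At a bend, the angle between its two edges, measured inside $D$, exceeds $180^\circ$. A set is {\em geodesically convex} if it contains the geodesic between any two of its points. A {\em chord} is a segment that meets $\partial D$ exactly in its endpoints. Every chord cuts $D$ into two parts.

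\subparagraph*{Funnels}
Let $p$ be a point and $s=uv$ a segment in $D$. The last common point $a$ of $\pi(p,u)$ and $\pi(p,v)$ is called the {\em apex}. It lies on every geodesic from $p$ to a point of $s$. If $a\notin s$, then $\pi(a,u)$ and $\pi(a,v)$ first meet $s$ at distinct points $b$ and $c$, and together with $bc$ they enclose a simple polygon in $D$ whose only strictly convex vertices are $a,b,c$. We call this polygon the {\em body}; if $s$ is an edge of $D$, then $bc=s$. If $a\in s$, the body is empty. The {\em funnel} $\Delta(p,s)$ is the union of $s$, $\pi(p,u)$, $\pi(p,v)$, and the body. It is geodesically convex.

\medskip
The next two lemmas are folklore. We include proofs that cover the degenerate cases.

\begin{lemma}\label{lem:star}
If the body of $\Delta(p,s)$ is nonempty, then some point $q$ of $s$ sees all of it. If the side from $a$ to $b$ is straight, then we can take $q=b$.
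\end{lemma}

\begin{proof}
The convex hull of the body is the triangle $abc$. The side $\pi(a,b)$ and the segment $ab$ bound a convex, possibly degenerate, polygon, and so do $\pi(a,c)$ and $ac$. Let $q$ be the point where the extension of the first edge of $\pi(a,b)$ meets $bc$. Then $\pi(a,b)$ lies in the triangle $abq$, and $\pi(a,c)$ lies in the triangle $acq$.

Let $\ell$ be the line through an edge of $\pi(a,b)$. Both $a$ and $b$ lie on the closed outer side of $\ell$. If $q$ were strictly on the outer side, then $\ell$ would meet the triangle $abq$ only within $ab$. The edge would then be $ab$ itself, whose closed inner side contains the whole triangle $abc$, a contradiction. The same reasoning applies to $\pi(a,c)$. Thus $q$ lies in the closed inner halfplane of every edge of the body, and such a point sees the whole body~\cite{LP79}.
\end{proof}

We call $q$ the {\em center} of the funnel. Notice that the apex always sees a point of $s$, and that the part of a funnel outside its body consists of finitely many segments.

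\begin{lemma}\label{lem:convex}
For every point $g$ of a domain, $V(g)$ is geodesically convex.
\end{lemma}

\begin{proof}
Let $g$ see $u$ and $v$, and consider $\Delta(u,gv)$. The path $\pi(u,v)$ is contained in the union of $ug$, $gv$, and the body. If the body is nonempty, then it has a straight side on $ug$, and this side ends at $g$. By Lemma~\ref{lem:star}, $g$ sees the body.
\end{proof}

Suppose that $g$ does not see $p$, and let $r$ be the first bend of $\pi(g,p)$. We denote by $W(g,p)$ the longest segment in $D$ that starts at $r$ and continues $gr$ in a straight line; see Figure~\ref{fig:funnel}. Clearly $W(g,p)\subseteq V(g)$.

\begin{lemma}\label{lem:window}
If $g$ sees $z$ but not $p$, then $\pi(p,z)$ meets $W(g,p)$.
\end{lemma}

\begin{proof}
The angle of $\pi(g,p)$ at $r$ inside $D$ exceeds $180^\circ$, so the extension of $gr$ starts strictly inside this angle. Hence $W(g,p)$ begins with a chord $re$, and the two edges of $\pi(g,p)$ at $r$ lie on different sides of this chord. The intersection of $\pi(g,p)$ with $re$ is connected, so it is just $r$. Therefore the chord strictly separates $g$ from $p$.

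If $z$ is on the chord or on the side of $g$, then $\pi(p,z)$ meets the chord. Otherwise the segment $gz$ meets the chord. In that case $gz$ passes through $r$, and $z$ itself belongs to $W(g,p)$.
\end{proof}

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=.95]
\fill[gray!20] (0,0)--(.7,1.6)--(2.6,3)--(-2,3)--(-.6,1.7)--cycle;
\draw (1.8,-.9)--(1.8,-.2)--(0,0)--(1.6,.7)--(.7,1.6)--(2.6,1.9)--(2.6,4.6)--(-3.2,3)--(-2,3)--(-2.2,1.8)--(-.6,1.7)--(-1.2,-.9)--cycle;
\draw[dashed] (1.8,-.9)--(0,0)--(-.6,1.7)--(-2,3) (0,0)--(.7,1.6)--(2.6,3);
\draw[dotted] (-.6,1.7)--(-1.06,3);
\draw[very thick] (-2,3)--(2.6,3);
\foreach \x/\y in {-3.2/3,-2/3,-1.06/3,0/0,1.8/-.9} \fill (\x,\y) circle (1.8pt);
\node[left] at (-3.2,3) {$g$};
\node[below left] at (-2,3) {$r$};
\node[below right] at (-1.06,3) {$q$};
\node[left] at (0,0) {$a$};
\node[right] at (1.8,-.9) {$p$};
\node[above] at (1.3,3) {$W(g,p)$};
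\end{tikzpicture}
\caption{The funnel from $p$ to $W(g,p)$, with apex $a$ and center $q$. Its body is shaded.}
\label{fig:funnel}
\end{figure}

\section{An Optimal Bound for Simple Polygons}\label{sec:simple}

Let $P$ be a simple polygon with $n$ vertices, and let $G$ be a set of $k$ guards that sees $\partial P$.

\subparagraph*{Construction}
Choose a root $p\in P$. For every $g\in G$ that does not see $p$, consider the funnel $\Delta_g=\Delta(p,W(g,p))$, and place a new guard at its center if its body is nonempty. Let $Q(p)$ be the set of new guards.

\begin{lemma}\label{lem:root}
For every root $p$, the set $G\cup Q(p)$ sees all of $P$.
\end{lemma}

\begin{proof}
Let $x\ne p$ be an interior point of $P$. Prolong the last edge of $\pi(p,x)$ beyond $x$ until it hits $\partial P$ at a point $z$. The prolonged path is locally shortest, so it is $\pi(p,z)$. Some guard $g\in G$ sees $z$.

If $g$ sees $p$, then it sees $x$ by Lemma~\ref{lem:convex}. Otherwise, by Lemma~\ref{lem:window}, the path $\pi(p,z)$ contains a point $y$ of $W(g,p)$. Its part $\pi(y,z)$ lies in $V(g)$ by Lemma~\ref{lem:convex}. Its part $\pi(p,y)$ lies in $\Delta_g$ because funnels are geodesically convex. Thus $x\in V(g)\cup\Delta_g$.

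By Lemma~\ref{lem:star}, the set $Q(p)$ sees all the funnels $\Delta_g$, except possibly for finitely many segments. Observation~\ref{obs:closed} completes the proof.
\end{proof}

\begin{theorem}\label{thm:main}
If $k\ge 2$ guards see the boundary of a simple polygon with $n$ vertices, then at most $k-2$ additional guards suffice to see the whole polygon. They can be computed in $O(kn)$ time.
\end{theorem}

\begin{proof}
Take any $g_1\in G$. If $g_1$ sees all of $\partial P$, then it sees $P$, and no guard is added. Otherwise let $p$ be an endpoint of a connected component of $V(g_1)\cap\partial P$. Then $p$ is a limit of boundary points that are seen by guards other than $g_1$. Since visibility regions are closed, one of these guards sees $p$. So two guards see $p$, and $|Q(p)|\le k-2$. Now apply Lemma~\ref{lem:root}.

A triangulation, a visibility region, and a geodesic can each be computed in $O(n)$ time~\cite{Chazelle,GHLST}. For each guard we compute three geodesics, and we find the far end of $W(g,p)$ by one scan of $\partial P$. This takes $O(kn)$ time in total.
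\end{proof}

Together with Theorem~\ref{thm:lower}, this determines how far apart the two guard numbers can be.

\begin{corollary}
Every simple polygon $P$ with $\beta(P)\ge 2$ satisfies $\gamma(P)\le 2\beta(P)-2$. Equality is attained for every value of $\beta(P)\ge 2$.
\end{corollary}

\section{A Linear Bound for Polygons with Holes}\label{sec:holes}

Let $P$ have $h\ge 1$ holes, and let $G$ be a set of $k$ guards that sees $\partial P$. A guard can now be approached from a root around the holes in many ways, so one funnel per guard is no longer enough. We instead cut $P$ into pieces and place a constant number of guards in $O(k+h)$ of them.

\subparagraph*{The pieces}
Triangulate $P$ by diagonals. The dual graph is connected, has maximum degree at most three, and has $h$ independent cycles. Assign every guard to one triangle that contains it, and call these triangles {\em occupied}. Repeatedly delete unoccupied leaves from the dual graph, and call what remains the {\em core}. The core has at most $k$ leaves, and hence at most $k+2h-2$ nodes of degree three. {\em Mark} the occupied triangles and the triangles that have degree three in the core. The number of marked triangles is
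\[
N\le 2k+2h-2.
\]

A {\em piece} is either a marked triangle or a connected component, in the dual graph, of unmarked triangles. A diagonal between two pieces is a {\em door}. The core is connected and contains an occupied triangle, so each of its cycles contains a marked triangle. Hence the dual graph of an unmarked piece is a tree, and we may regard the piece as a domain in which its doors are edges.

An unmarked piece that is disjoint from the core has one door. Any other unmarked piece meets the core in a path of nodes of degree two and has two doors; we call it a {\em corridor}. Replacing these paths by edges turns the core into a connected multigraph with $N$ nodes and $N+h-1$ edges. Thus there are at most $N+h-1$ corridors.

\subparagraph*{The new guards}
Write the doors of a corridor as $d=uv$ and $d'=u'v'$, where $u,v,u',v'$ appear in counter-clockwise order on its boundary. The two doors may share an endpoint. Let $S$ consist of
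\begin{itemize}
\item the vertices of all marked triangles,
\item for every corridor, the apexes of $\Delta(u',d)$, $\Delta(v',d)$, $\Delta(u,d')$, and $\Delta(v,d')$, and
\item for every corridor, the centers of $\Delta(u',d)$ and $\Delta(u,d')$, where these exist.
\end{itemize}
Then $|S|\le 3N+6(N+h-1)<18k+24h$.

Call a point of $P$ {\em generic} if it lies on no line through two vertices of $P$. We defer the proof of the next lemma to Section~\ref{sec:proof}.

\begin{lemma}\label{lem:structure}
Every generic point of $P$ is seen by $G\cup S$.
\end{lemma}

By Observation~\ref{obs:closed}, the set $G\cup S$ then sees all of $P$. Combining this with Theorems~\ref{thm:lower} and~\ref{thm:main}, we obtain the following.

\begin{theorem}\label{thm:holes}
If $k$ guards see the boundary of a polygon with $h$ holes, then at most $18k+24h$ additional guards suffice to see the whole polygon. For $k\ge 3$, at least $k+h-2$ additional guards are sometimes necessary.
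\end{theorem}

\section{A Proof of Lemma~\ref{lem:structure}}\label{sec:proof}

Suppose that a generic point $x$ sees no point of $G\cup S$. We pass to the universal cover $\widetilde P$ of $P$. We fix one lift of $x$, and we take all lifts of the pieces, the doors, $G$, and $S$, keeping their names. In this section, ``guard'' means a lift of a point of $G$. Segments lift and project to segments. Hence every point of $\partial\widetilde P$ is seen by a guard, while $x$ sees no guard and no point of $S$. In particular, $x$ sees no endpoint of a door, and it lies in an unmarked piece $C$.

The pieces of $\widetilde P$ form a tree whose edges are the doors. We root it at $C$. A piece, door, or guard is {\em beyond} a door $d$ if it belongs to the subtree below $d$; a guard belongs to its assigned triangle. Every guard is beyond a door of $C$. We say that $x$ {\em sees a door} if it sees some point of it.

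\subparagraph*{Overview}
We distinguish cases by the number of doors of $C$ that $x$ sees. If it sees none, then some boundary point is unguarded (Lemma~\ref{lem:none}). If it sees two, then it sees an apex in $S$ (Lemma~\ref{lem:two}). If it sees exactly one door $d$, then we find a boundary point behind $x$ that no guard beyond $d$ can see (Lemma~\ref{lem:beam}). This point has to be guarded through a second door, and we deduce that a point of $S$ sees $x$.

\medskip
We first recall the shape of $V(x)$ in a domain, which will be either $\widetilde P$ or $C$. The connected components of the complement of $V(x)$ are called {\em pockets}. Since $x$ is generic, each pocket is cut off by a single chord, its {\em window}. The window lies on a ray from $x$, starts at a vertex, and ends in the relative interior of an edge. Different windows lie on different lines. A pocket is {\em left} or {\em right} according to the side of this ray on which it adjoins its window. A segment that leaves a pocket meets the window transversally. This gives the following.

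\begin{observation}\label{obs:pocket}
The points of $V(x)$ that can be seen from a given pocket lie in one closed halfplane bounded by the line of its window. Moreover, no segment joins two different left pockets.
\end{observation}

For the second statement, note that a segment leaving a left pocket runs clockwise around $x$, and a segment cannot do so in both of its directions.

\begin{lemma}\label{lem:none}
The point $x$ sees a door of $C$.
\end{lemma}

\begin{proof}
The part of $\widetilde P$ on and beyond an unseen door is connected and unseen, so it lies in one pocket. If $x$ sees no door of $C$, then all guards lie in at most two pockets. By Observation~\ref{obs:pocket}, the part of $V(x)$ that they see lies in at most two halfplanes, bounded by different lines through $x$. Some ray from $x$ meets these halfplanes only at $x$. The first boundary point on this ray is seen by no guard, a contradiction.
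\end{proof}

\begin{lemma}\label{lem:two}
The point $x$ does not see two doors of $C$.
\end{lemma}

\begin{proof}
Suppose that $C$ is a corridor and that $x$ sees both $d=uv$ and $d'=u'v'$. We work in the domain $C$. The visible part of $d$ is a subsegment that contains neither $u$ nor $v$. The rest of $d$ lies in a right pocket containing $u$ and a left pocket $R$ containing $v$. Likewise $v'$ lies in a left pocket $R'$. We have $R\ne R'$, because their windows end on different doors.

Let $a$ be the apex of $\Delta(v',d)$, and let $a'$ be the apex of $\Delta(v,d')$. Both belong to $S$, so $x$ sees neither. The geodesic from $v'$ to a visible point of $d$ passes through $a$, and by Lemma~\ref{lem:convex} it never leaves $V(x)$ after entering it. Hence $a\in R'$, and in particular $a\notin d$. Symmetrically, $a'\in R$ and $a'\notin d'$.

The geodesic $\sigma=\pi(v,v')$ contains both apexes. It runs first in $R$, then in $V(x)$, and then in $R'$, so $a'$ precedes $a$. The part of $\sigma$ from $v$ to $a$ is a side of the body of $\Delta(v',d)$, traversed counter-clockwise, so it makes only right turns. The part from $a'$ to $v'$ is a side of the body of $\Delta(v,d')$, traversed clockwise, so it makes only left turns. Therefore $\sigma$ is straight between $a'$ and $a$. This segment joins two different left pockets, contrary to Observation~\ref{obs:pocket}.
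\end{proof}

From now on, let $d=uv$ be the only door of $C$ that $x$ sees.

\begin{lemma}\label{lem:beam}
There is a segment $pz$ in $\widetilde P$ through $x$, with $p\in d$ and $z\in\partial\widetilde P$, such that no guard beyond $d$ sees $z$.
\end{lemma}

\begin{proof}
The point $x$ sees only finitely many doors. Choose a door $d^*$, equal to or beyond $d$, such that $x$ sees $d^*$ but no door beyond $d^*$. Let $K$ be the piece immediately beyond $d^*$. We choose a ray $\rho$ from $x$, extended as far as possible in $\widetilde P$, as follows.

\begin{itemize}
\item If $K$ is a corridor, then its second door $f$ is unseen. So $f$ and everything beyond it lie in one pocket $R$. Let $\rho$ be the ray that contains the window of $R$. This ray reaches $d^*$. Otherwise the window would be disjoint from the connected part of $\widetilde P$ on and beyond $d^*$, although this part meets both $R$ and $V(x)$.
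\item If $K$ is not a corridor, let $\rho$ be any ray that reaches $d^*$.
\end{itemize}

Since $x$ sees no endpoint of a door, $\rho$ crosses every door from $d$ to $d^*$ transversally at an interior point. Let $p$ be its crossing with $d$, and let $z$ be the first boundary point on the opposite ray. Suppose that a guard $g$ beyond $d$ sees $z$. In the tree of pieces, let $T$ be the last common piece of the path from $C$ to $K$ and the path from $C$ to the triangle of $g$. Then $T$ is beyond $d$.

Assume first that $T$ is unmarked. The path to $g$ does not end at $T$, so $T$ is a corridor and this path leaves through its second door. The path to $K$ does not, and hence $T=K$ and $g\in R$. The segment $gz$ meets the window of $R$, which lies on $\rho$. It therefore passes through $x$, so $g$ sees $x$, a contradiction.

Now assume that $T$ is a marked triangle $abc$. Label it so that $\rho$ enters through $ab$ and then reaches a point $o$ of $bc$. Notice that $x$ lies on the segment $zo$. By Lemma~\ref{lem:convex},
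\begin{equation}\label{eq:triangle}
\text{every point of $T$ that sees $z$ also sees $x$.}
\end{equation}
Thus $g\notin T$, and no vertex of $T$ sees $z$. If $T\ne K$, then $bc$ is the door toward $K$. If $T=K$, then $bc$ is not a door, by the choice of $d^*$. In either case $g$ must be beyond $ac$. So the segment $zg$ meets $ab$, and then meets $ac$ at a point $o'$. It avoids the vertices of $T$.

Project $T$ centrally from $z$ onto the line through $a$ and $b$. This is possible because $z$ is strictly on the other side of this line from $c$. Let $m$, $m'$, and $c^*$ be the images of $o$, $o'$, and $c$. The points $m$ and $m'$ are interior to $ab$ and are seen by $z$. Since $o\in bc$, the point $m$ is between $b$ and $c^*$. Since $o'\in ac$, the point $m'$ is between $a$ and $c^*$. Therefore $c^*$ lies on the segment $m'm$, and $z$ sees $c^*$ by Lemma~\ref{lem:convex}. The segment $zc^*$ continues inside $T$ to $c$. Hence the vertex $c\in S$ sees $z$, and by~\eqref{eq:triangle} it sees $x$, a contradiction.
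\end{proof}

Fix $p$ and $z$ as in Lemma~\ref{lem:beam}. Some guard sees $z$, so $C$ is a corridor and this guard is beyond its other door $d'=u'v'$. The segment $pz$ meets $d$ only at $p$, and it does not meet the unseen door $d'$. Thus $pz$ lies in $C$, and the line of sight from the guard to $z$ meets $d'$ at a point $p'$. For the rest of the proof we work in the domain $C$. Let $c$ be the apex of $\Delta(p',d)$.

\begin{lemma}\label{lem:apex}
The point $c$ sees $z$ and some point of $d$, but it does not see $x$.
\end{lemma}

\begin{proof}
As an apex, $c$ sees a point of $d$ and lies on $\pi(p',p)$. Since $z$ sees $p$ and $p'$, it sees $c$ by Lemma~\ref{lem:convex}. If $c=p'$, then $c$ does not see $x$, because $d'$ is unseen. It remains to show that $c\in S$ when $c\ne p'$.

In this case one of $\pi(p',u)$ and $\pi(p',v)$ bends or ends at $c$, so $c$ is a vertex of $C$. By symmetry, assume that it lies on the boundary chain from $v$ to $u'$. Let $t\in\{u,v\}$. The points $t,c,u',p'$ appear in this cyclic order on $\partial C$, possibly with coincidences. Hence $\pi(u',t)$ meets $\pi(p',c)$. From a meeting point onward it coincides with $\pi(p',t)$, so it contains $\pi(c,t)$. Thus $\pi(u',u)$ and $\pi(u',v)$ both pass through $c$ and separate there. This means that $c$ is the apex of $\Delta(u',d)$, which belongs to $S$.
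\end{proof}

We can now finish the proof. Let $H=\Delta(u',d)\cup\Delta(u,d')$ be the hourglass between the two doors. Its two funnels are geodesically convex, contain $\pi(u,u')$, and lie on opposite sides of this path. Hence $H$ is geodesically convex. It contains $d$ and $d'$, and so it contains $c$.

By Lemmas~\ref{lem:convex} and~\ref{lem:apex}, the point $c$ does not see $p$. Let $W=W(c,p)$. We apply Lemma~\ref{lem:window} twice: to a point of $d$ that $c$ sees, and to $z$. It shows that $W$ meets $d$ at a point $e$, and meets $pz$ at a point $y$. Since $c$ sees the segment $yz$, the point $x$ lies on $py$. There are two cases.

\subparagraph*{Case 1 ($W$ contains an endpoint of $d$)}
This endpoint sees $p$ along $d$ and sees $y$ along $W$. By Lemma~\ref{lem:convex} it sees $x$. This is a contradiction, because the endpoint belongs to $S$.

\subparagraph*{Case 2 ($W$ contains no endpoint of $d$)}
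Then $W$ meets the edge $d$ of $C$ transversally at an interior point, so it ends at $e$. Hence $y$ lies on the segment $ce$. Since $c,e,p\in H$, convexity gives $y\in H$, and then $x\in H$. The parts of the two funnels of $H$ outside their bodies lie on lines through two vertices. As $x$ is generic, it lies in one of the bodies. By Lemma~\ref{lem:star}, it is seen by a center in $S$, a contradiction.

\medskip
This completes the proof of Lemma~\ref{lem:structure}.

\section{Conclusions}

We showed that the worst-case cost of extending $k\ge 2$ boundary guards to the interior of a simple polygon is exactly $k-2$ guards. With $h$ holes and $k\ge 3$, the cost lies between $k+h-2$ and $18k+24h$. We did not optimize the constants in the last bound, and the exact value remains open. A first step would be to decide whether $k+O(h)$ extra guards always suffice.

\end{document}
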